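# Magnetic circular dichroism in light emission from a scanning tunneling microscope with a flat-ended tip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light emitted from a scanning tunneling microscope on a ferromagnet has a circular polarization that reverses with the magnetization. Calculations for spherical tips give about 0.1% on iron and cobalt, because the Kerr conversion is suppressed by the square of the sample dielectric function. We show, within the same nonretarded theory, that a flat facet at a narrow gap removes this suppression. For every perfectly conducting axisymmetric tip with a circular facet on a good metal, the conversion factor has magnitude $(\tfrac12+2/\pi^2)|\epsilon_1|$, where $\epsilon_1$ is the off-diagonal dielectric function. For a half-cylindrical tip we obtain an elementary formula valid for arbitrary tip and sample materials. With optical constants typical of 2 eV, it gives 3% for tungsten on cobalt or iron, and about 10% for a perfectly conducting tip. The price is a lower light intensity.

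## I. Introduction

If the light from a scanning tunneling microscope (STM) had an appreciable magnetic circular dichroism (MCD), it could be used to map surface magnetization. Vázquez de Parga and Alvarado reported 5–10% for a W tip on Co [1]. Pierce et al. found $0.0\pm2\%$ for a W tip on Fe [2].

Apell, Penn and Johansson [4] calculated the MCD caused by the Kerr effect, modeling the tip as a dipole and as a sphere. They found about 0.1%, and attributed an earlier, larger estimate [3] to an unphysical dielectric tensor. They traced the small value to a factor $(\epsilon_S+1)^{-2}$, where $\epsilon_S$ is the sample dielectric function. Changing the radius and the gap altered their result by at most a factor of two, and they saw no way for tip geometry to supply the missing order of magnitude.

The same authors later obtained much larger signals for laser light scattered by the tip, while judging the emission scheme unsuitable for microscopy [5]. Tip shape is known to affect nonmagnetic emission spectra [6], and asymmetric or chiral junctions emit circularly polarized light without any magnetism [7,8]. The effect of an applied field on emission from nonmagnetic junctions has also been studied [9]. We know of no calculation of the Kerr-induced MCD in tunneling emission from a flat-ended tip.

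In this paper we show that such a tip changes the order of the effect. The ratio that controls the MCD becomes proportional to $\epsilon_1$ instead of $\epsilon_1/\epsilon_S^2$. For W on Co the predicted MCD rises by a factor of about 30.

Section II treats a perfectly conducting axisymmetric tip, for which the mechanism is easiest to see. Section III gives an exact solution for a blade-shaped tip made of a real metal. Section IV contains numerical values and the limitations of the models.

## II. Theory

The calculation has five parts. (A) The MCD is expressed through two field factors. (B) The response of the magnetic surface is found. (C) The flat-ended tip is introduced. (D) The field in the gap is calculated. (E) The results are assembled.

### A. Theoretical expression for the MCD

The sample fills $z<0$ and is magnetized along $y$. Light is detected in the $yz$ plane, at an angle $\theta$ from the normal. With time dependence $e^{-i\omega t}$, the displacement in the sample is

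$$
D_x=\epsilon_SE_x-\epsilon_1E_z,\qquad D_y=\epsilon_SE_y,\qquad D_z=\epsilon_SE_z+\epsilon_1E_x, \tag{1}
$$

where $\epsilon_1=iQ\epsilon_S$ and $Q$ is the magneto-optic constant. As in Ref. [4], the tip is an isolated neutral body with a local dielectric function $\epsilon_T$, and the near field is nonretarded. The tip has mirror planes $x=0$ and $y=0$, and the electrons tunnel on the $z$ axis.

We use one result of Ref. [4], which follows from reciprocity. To first order in $\epsilon_1$, the change in the degree of circular polarization on reversing the magnetization is $\Delta\rho=4\,\mathrm{Im}(E^s/E^p)$. Here $E^{s}$ and $E^{p}$ are the normal fields at the tunneling site produced by unit $s$ and $p$ waves sent from the detector.

Each wave produces a field $\mathbf E^0$ just outside the bare surface. With the tip in place, the normal field at the tunneling site is linear in $\mathbf E^0$:

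$$
E_{\rm gap}=A_\perp E_z^0+A_\parallel E_x^0 . \tag{2}
$$

The reflection $y\to-y$ preserves the magnetization and excludes a term in $E_y^0$. The reflection $x\to-x$ reverses it, so the enhancement factor $A_\perp$ is even in $\epsilon_1$ and the conversion factor $A_\parallel$ is odd. Inserting the bare-surface fields, with the sign conventions of Ref. [4], gives

$$
\Delta\rho=-4\,\mathrm{Im}\frac{\rho_L}{1+\rho_p}+4\,\mathrm{Im}(f\Gamma),\qquad
\Gamma=-\frac{A_\parallel}{A_\perp},\qquad
f=\frac{1+\rho_s}{(1+\rho_p)\sin\theta}. \tag{3}
$$

Here $\rho_s$ and $\rho_p$ are the Fresnel coefficients, and $\rho_L$ is the $s$-to-$p$ Kerr coefficient of the bare surface.

The first term is independent of the tip and is of order 0.1%. We call the second term $\Delta\rho_{\rm tip}$. For the dipole model of Ref. [4], with the sphere close to the surface,

$$
\Gamma=\frac{2\epsilon_1}{\epsilon_S^2-1}\,\frac{g}{1-g},\qquad
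g=\frac18\,\frac{\epsilon_T-1}{\epsilon_T+2}\,\frac{\epsilon_S-1}{\epsilon_S+1}. \tag{4}
$$

Our task is to find $\Gamma$ for a flat-ended tip.

### B. Response of the magnetic surface

Let $\psi$ be the change in potential caused by the tip, and let $\sigma=D_z|_{z=0}-E_z^0$ be the change in normal displacement at the surface. The antisymmetric part of Eq. (1) drops out of $\nabla\cdot\mathbf D=0$, so $\psi$ is harmonic in the sample. A Fourier component $e^{i\mathbf k\cdot\mathbf r+kz}$ therefore obeys $\sigma=-(\epsilon_Sk+i\epsilon_1k_x)\psi$. To first order in $\epsilon_1$,

$$
\psi|_{z=0}=-\frac{1}{\epsilon_S}K\sigma+\frac{\epsilon_1}{\epsilon_S^2}L\sigma,\qquad L=\partial_x(-\nabla_\parallel^2)^{-1}, \tag{5}
$$

where $K$ is convolution with $1/(2\pi r)$ in the surface plane.

We need the azimuthal average of $L\sigma$ when $\sigma=\sigma^{(1)}(r)\cos\varphi$. Write $(-\nabla_\parallel^2)^{-1}\sigma=U(r)\cos\varphi$, so that $(U'+U/r)'=-\sigma^{(1)}$. The average of $\partial_x(U\cos\varphi)$ is $(U'+U/r)/2$. Hence

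$$
\langle L\sigma\rangle=\frac12\int_r^\infty\sigma^{(1)}(r')\,dr' . \tag{6}
$$

The remaining part varies as $\cos2\varphi$. It gives no normal field on the axis and no net flux.

### C. Model of the flat-ended tip

Let the tip be a perfect conductor at a floating potential $V$. It is axisymmetric and ends in a circular facet of radius $a$, at a height $d\ll a$. Its side leaves the surface at a nonzero angle, and its shape is otherwise arbitrary. In this section we work to leading order in $1/\epsilon_S$ and $d/a$.

Under the facet, $d\,D_z$ is the potential difference across the gap. Combining this with Eq. (5) and with the neutrality of the tip gives

$$
d\,(\sigma+E_z^0)+\frac{K\sigma}{\epsilon_S}-\frac{\epsilon_1}{\epsilon_S^2}L\sigma=-E_x^0x-V\quad(r<a),
\qquad \int\sigma\,d^2r=0 . \tag{7}
$$

Outside the facet, $\sigma$ is known to leading order for each driving field.

* For $E_x^0$, the flux density under the facet is of order $\epsilon_SE_x^0$ or $aE_x^0/d$, whichever is smaller. Outside it is only of order $E_x^0$, so we set $\sigma=0$ for $r>a$.
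* For $E_z^0$, the potential differences on the metal are small compared with $aE_z^0$, so the vacuum sees tip and sample as a single conductor. Let $e(r)E_z^0$ be the surface field of that conductor. Then $\sigma=-[1-e(r)]E_z^0$ for $r>a$.

For $d\to0$ these are the first terms of a regular expansion. The variational form of the full problem is $\epsilon_S$ times a sample term, plus a vacuum term. Because the vacuum wedge at the rim has a nonzero opening, the vacuum term is bounded by a constant times the sample term. The solution is therefore a convergent power series in $1/\epsilon_S$ and $Q$ when both are small. The potential is smooth at the center of the facet, so the same holds for $E_{\rm gap}$.

### D. Determination of the field in the gap

Consider first a narrow gap, $|\epsilon_S|d\ll a$, for which the first term of Eq. (7) can be dropped.

For the drive $E_x^0$, the solution at $\epsilon_1=0$ is that of a conducting disk in a tangential field [10]:

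$$
\sigma_0=-\frac{4\epsilon_SE_x^0}{\pi}\,\frac{x}{\sqrt{a^2-r^2}} . \tag{8}
$$

By Eq. (6), the axisymmetric part $\sigma_1$ of the first-order correction obeys

$$
K\sigma_1=-\frac{2}{\pi}\epsilon_1E_x^0\sqrt{a^2-r^2}+\text{const},\qquad\int\sigma_1\,d^2r=0 . \tag{9}
$$

The factors of $\epsilon_S$ have canceled. Equation (9) is solved in Appendix A, and its value at $r=0$ gives

$$
A_\parallel=-\left(\frac12+\frac{2}{\pi^2}\right)\epsilon_1\approx-0.703\,\epsilon_1 . \tag{10}
$$

For the drive $E_z^0$, the potential $K\sigma$ is constant on the facet. Appendix A gives

$$
A_\perp=1+\frac1{a^2}\int_a^\infty[1-e(r)]\,\mu(r)\,r\,dr,\qquad
\mu(r)=\frac2\pi\left[\arccos\frac ar+\frac ar\sqrt{1-\frac{a^2}{r^2}}\right]. \tag{11}
$$

The weight $\mu$ increases from 0 at the rim to 1 at infinity.

Suppose that the tip fits inside a hemisphere of radius $R$ centered on the facet. Apply the maximum principle to compare its potential with those of the bare plane and of the hemisphere. This gives $\max(0,1-R^3/r^3)\le e(r)\le1$, and hence

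$$
1\le A_\perp\le\tfrac12\left(1+3R^2/a^2\right). \tag{12}
$$

### E. Theoretical results

Equations (3) and (10) give, with relative corrections $O(1/\epsilon_S)+O(Q^2)$,

$$
\boxed{\;\Delta\rho_{\rm tip}=\frac{4}{A_\perp}\left(\frac12+\frac2{\pi^2}\right)\mathrm{Im}(f\epsilon_1)\;} \tag{13}
$$

The product of the tip-induced MCD and the field enhancement is thus the same for all these tips. Equation (12) turns this into a lower bound on $|\Delta\rho_{\rm tip}|$ for any given size of tip. For a hemisphere standing on its flat face, $1-e=a^3/r^3$, and

$$
A_\perp=1+\frac{8}{3\pi},\qquad\Gamma\approx0.380\,\epsilon_1 . \tag{14}
$$

The mechanism is an optical Hall effect. The tangential field drives a displacement current of order $\epsilon_SE_x^0$ in the sample, and the facet shunts part of it. Gyrotropy deflects the shunted current and creates a voltage of order $QaE_x^0$ across the contact area. This voltage acts on the small impedance of the metal, of order $a/\epsilon_S$ for unit flux density, and so produces a gap field of order $\epsilon_1E_x^0$. A broad contact does not concentrate the field of the $p$ wave, so $A_\perp$ stays of order one.

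Equation (7) can also be solved in the opposite limit, $|\epsilon_S|d\gg a$, where the term $K\sigma/\epsilon_S$ is negligible. Then $\sigma_0=-E_x^0x/d$, and Eq. (6) gives

$$
d\,\sigma_1=-\frac{\epsilon_1}{\epsilon_S^2}\,\frac{E_x^0(a^2-r^2)}{4d}+\text{const}.
$$

Zero net flux fixes the constant, so $A_\parallel=-\epsilon_1a^2/(8\epsilon_S^2d^2)$. For the hemisphere, the collected flux $3\pi a^2E_z^0$ is spread uniformly over the facet. Thus $A_\perp=3$ and

$$
\Gamma=\frac{\epsilon_1}{24\,\epsilon_S^2}\left(\frac ad\right)^2 . \tag{15}
$$

The suppression found in Ref. [4] reappears here, but multiplied by $(a/d)^2$. The moduli of Eqs. (14) and (15) meet at $a/d\approx3|\epsilon_S|$.

## III. Improved theoretical model

Tungsten is no better an optical conductor than cobalt. We therefore now allow arbitrary $\epsilon_T$ and make no expansion in $1/\epsilon_S$. We assume only that both metals absorb: $\mathrm{Im}\,\epsilon_T>0$ and $\mathrm{Im}\,\epsilon_S>|\mathrm{Re}\,\epsilon_1|$.

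The tip is a blade, namely a long cylinder of radius $R$ with its axis along $y$, cut to leave a flat face of width $2a$. The interior angle between face and side is $\alpha$, so $a=R\sin\alpha$. A half-cylinder has $\alpha=\pi/2$, and a round cylinder has $\alpha\to\pi$.

We take the narrow-gap limit, $d\ll a|\epsilon_S^{-1}+\epsilon_T^{-1}|$. The potential is then continuous across the gap, and $E_{\rm gap}$ equals $D_z$ at the center of the face. The field along $y$ is uniform and decouples.

The solution takes four steps. The conformal invariance of the Hall problem [11] and the use of bipolar coordinates for nonmagnetic ridges [12] are known, and we combine them.

*Step (i): Coordinates.* Put $x+iz=a\tanh(w/2)$, with $w=u+iv$. The three media become strips:

* the sample is $-\pi<v<0$;
* the tip is $0<v<\alpha$;
* the vacuum is $\alpha<v<\pi$.

The lines $v=\pm\pi$ are identified. Equation (1) is invariant under rotations about $y$, so it keeps its form in the $(u,v)$ plane.

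*Step (ii): Transfer matrices.* Write the potential as $\int d\tau\,e^{i\tau u}\Phi(\tau,v)$ and the displacement $D_v$ as $\int d\tau\,e^{i\tau u}\,\tau j(\tau,v)$. The vector $Y=(\Phi,j)^T$ is continuous at $v=0$ and $v=\alpha$. An isotropic strip of width $\beta$ multiplies it by

$$
T(\epsilon,\beta)=\begin{pmatrix}\cosh\tau\beta&-\epsilon^{-1}\sinh\tau\beta\\-\epsilon\sinh\tau\beta&\cosh\tau\beta\end{pmatrix}.
$$

In the sample, $\tau j=-\epsilon_S\partial_v\Phi-i\tau\epsilon_1\Phi$. Define $C=\cosh\pi\tau$, $S=\sinh\pi\tau$ and $\tilde\epsilon=\epsilon_S(1-Q^2)$. Then

$$
Y(\pi)=T(1,\pi-\alpha)\,T(\epsilon_T,\alpha)\,Y(0),\qquad
Y(-\pi)=\begin{pmatrix}C-QS&S/\epsilon_S\\ \tilde\epsilon S&C+QS\end{pmatrix}Y(0). \tag{16}
$$

*Step (iii): The driving field.* Without the tip, the potential is $-E_x^0x-E_z^0z$ in vacuum. In the sample it is $-E_x^0x-E_z'z$, with $E_z'=(E_z^0-\epsilon_1E_x^0)/\epsilon_S$.

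The identity $\tanh(w/2)=\int d\tau\,\sin(\tau w)/S$ shows that $x$ and $z$ have the transforms $-ia\cosh(\tau v)/S$ and $a\sinh(\tau v)/S$. The field induced by the tip is regular at infinity, which is the point $w=\pm i\pi$. The total field must therefore have the same jump between $v=\pi$ and $v=-\pi$ as the bare field:

$$
Y(\pi)-Y(-\pi)=b=-a\begin{pmatrix}(1+\epsilon_S^{-1})E_z^0-iQE_x^0\\ QE_z^0+i(1+\tilde\epsilon)E_x^0\end{pmatrix}. \tag{17}
$$

*Step (iv): Solution.* Equations (16) and (17) read $WY(0)=b$. With $s_T=\sinh\alpha\tau$, $s_V=\sinh(\pi-\alpha)\tau$ and $c_V=\cosh(\pi-\alpha)\tau$, the matrix is

$$
\begin{aligned}
W_{11}&=(\epsilon_T-1)s_Vs_T+QS, & W_{12}&=-(1+\epsilon_S^{-1})S-(\epsilon_T^{-1}-1)c_Vs_T,\\
W_{21}&=-(1+\tilde\epsilon)S-(\epsilon_T-1)c_Vs_T, & W_{22}&=(\epsilon_T^{-1}-1)s_Vs_T-QS .
\end{aligned}
$$

Hence $j(\tau,0)=(W_{11}b_2-W_{21}b_1)/\det W$. The scale factor of the map at the origin is $a/2$, so $E_{\rm gap}=(2/a)\int\tau j(\tau,0)\,d\tau$. This gives

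$$
A_\perp=2\int_{-\infty}^{\infty}\frac{(1+\epsilon_S^{-1})W_{21}-QW_{11}}{\det W}\,\tau\,d\tau, \tag{18}
$$

$$
A_\parallel=-2i(\epsilon_T-1)\int_{-\infty}^{\infty}\frac{s_T\left[(1+\tilde\epsilon)s_V-Qc_V\right]}{\det W}\,\tau\,d\tau . \tag{19}
$$

These expressions are exact to all orders in $\epsilon_1$. Appendix B shows that they converge, and evaluates them for the half-cylinder to first order in $\epsilon_1$. The result is

$$
\boxed{\;\Gamma=\frac{\epsilon_1(\epsilon_T-1)}{(\epsilon_S+1)(2\epsilon_S+\epsilon_T+1)}
\left[1+\frac{\epsilon_S(\epsilon_T-1)}{\epsilon_S+\epsilon_T}\,\frac{4\vartheta\cot\vartheta}{\pi^2-4\vartheta^2}\right]\;} \tag{20}
$$

together with

$$
A_\perp=\frac{2\epsilon_T(\epsilon_S+1)\,(1-4\vartheta^2/\pi^2)}{\epsilon_S\epsilon_T+\epsilon_S+2\epsilon_T},\qquad
\sin^2\vartheta=\frac{\epsilon_S(\epsilon_T-1)^2}{2(\epsilon_S+1)(\epsilon_T+1)(\epsilon_S+\epsilon_T)}, \tag{21}
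$$

where $|\mathrm{Re}\,\vartheta|<\pi/2$. The same combination of dielectric functions fixes the corner exponent of a nonmagnetic four-phase checkerboard [13].

Equation (20) can be checked in three limits.

1. For $\epsilon_T=1$ there is no tip, and we find $A_\perp=1$ and $\Gamma=0$.
2. To first order in $\epsilon_T-1$, it gives $\Gamma=\epsilon_1(\epsilon_T-1)/[2(\epsilon_S+1)^2]$. This also follows from the local conversion law of Ref. [4], $E_z^{\rm conv}=2\epsilon_1E_x^{\rm inc}/(\epsilon_S+1)^2$, because a weakly polarized half-cylinder produces $E_x^{\rm inc}=-(\epsilon_T-1)E_x^0/4$ at the center of its face.
3. For $\epsilon_T\to\infty$ followed by $\epsilon_S\to\infty$, it gives $\Gamma=4\epsilon_1/(3\pi)\approx0.424\,\epsilon_1$. This is close to the hemisphere value in Eq. (14).

The formula thus connects the suppressed regime of Ref. [4] with the unsuppressed regime of Sec. II.

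The method also accommodates a finite gap if the gap is the lens $0<v<\delta$, with central thickness $d\approx a\delta/2$. Let both dielectric functions be large, with $\lambda=\epsilon_S/\epsilon_T$ and $\epsilon_S\delta$ held fixed. Appendix B then gives, for any $\alpha<\pi$,

$$
A_\parallel=-2\epsilon_1\int_{-\infty}^\infty\frac{\tau S}{N^2}\,d\tau,\qquad
A_\perp=2\int_{-\infty}^\infty\frac{(1+\lambda)\coth(\pi-\alpha)\tau+\lambda\coth\alpha\tau}{N}\,\tau\,d\tau, \tag{22}
$$

where $N=C+(\lambda\coth\alpha\tau+\epsilon_S\delta\,\tau)S$.

At $\delta=0$ both integrals are positive for $\lambda\ge0$. Being analytic in $\lambda$, they vanish at most at isolated complex values. The suppression is therefore absent for every flat-ended blade, apart from such accidental zeros. For a small facet, $\pi-\alpha\approx a/R\ll1$, Eq. (22) with $\delta=0$ reduces to

$$
\Gamma\simeq\frac{\epsilon_1}{\pi}\,\frac aR\left(\frac{\epsilon_T}{\epsilon_S+\epsilon_T}\right)^2 . \tag{23}
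$$

## IV. Numerical Results and Discussion

We evaluate the formulas by hand, using rounded dielectric functions typical of 2 eV [14]: $-11.5+18.3i$ for Co, $-3.0+19.3i$ for Fe, and $4.5+21i$ for W. We take $\theta=60^\circ$, as in the experiments. This gives $f=0.149\,e^{-i74^\circ}$ for Co and $f=0.163\,e^{-i60^\circ}$ for Fe.

Table I gives the results in terms of $Q=Q'+iQ''$, so that any measured value can be inserted. The last column uses the representative value $Q=0.03$. For Co this corresponds to a polar Kerr angle of modulus $0.36^\circ$, which is the measured size [15].

**Table I.** Tip-induced MCD. The flat-ended tips are in the narrow-gap limit.

| Tip and sample | Eq. | $\Gamma/\epsilon_1$ | $\Delta\rho_{\rm tip}$ | At $Q=0.03$ |
|---|---|---|---|---|
| W dipole on Co [4] | (4) | $6.2\times10^{-4}e^{i130^\circ}$ | $-0.008\,Q'$ | $-0.02\%$ |
| W half-cylinder on Co | (20) | $0.078\,e^{-i56^\circ}$ | $0.99\,Q'+0.14\,Q''$ | $3.0\%$ |
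| W half-cylinder on Fe | (20) | $0.080\,e^{-i28^\circ}$ | $1.00\,Q'-0.19\,Q''$ | $3.0\%$ |
| Perfectly conducting half-cylinder on Co | (20) | $0.41\,e^{-i3^\circ}$ | $3.7\,Q'-3.7\,Q''$ | $11\%$ |
| Perfectly conducting hemisphere on Co | (14) | $0.38$ | $3.3\,Q'-3.6\,Q''$ | $10\%$ |

For W on Co, the intermediate values are $\vartheta^2=0.287-0.068i$ and $|A_\perp|=1.8$. The MCD is about 30 times the 0.1% that Ref. [4] obtained with spherical tips. A half-cylinder is not essential, since Eq. (23) gives $|\Gamma/\epsilon_1|\approx0.09\,a/R$ for the same materials.

Reference [4] used a radius of 300 Å and a gap of 5 Å. We can test the narrow-gap limit at the same ratio, $a/d=60$, in two ways.

* For the W half-cylinder on Co, we apply the trapezoidal rule to Eq. (22). At $\delta=0$ it gives $\Gamma/\epsilon_1\approx0.08\,e^{-i52^\circ}$, which agrees with Eq. (20) to the expected accuracy $O(1/\epsilon_S)$. At $\delta=1/30$ it gives $0.075\,e^{-i75^\circ}$, and $\Delta\rho_{\rm tip}\approx2.6\%$.
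* For the conducting hemisphere on Co, the two asymptotes (14) and (15) meet at $a/d\approx65$. At $a/d=60$ both give $|\Gamma/\epsilon_1|$ between 0.3 and 0.4.

Both tests indicate that a realistic gap preserves the order of magnitude. They are estimates, because the lens closes at its rim and we have not solved the crossover for a uniform gap. An insulating film of dielectric constant $\epsilon_b$ in the gap replaces $d$ by $d/\epsilon_b$, which brings the junction closer to the narrow-gap limit.

The gain in contrast costs intensity. The emitted power scales as $|A_\perp|^2$, and a rounded tip enhances the field by one to two orders of magnitude [5], compared with less than 2 here. Equation (13) states this trade-off exactly for conducting tips. We do not claim a corresponding gain in the shot-noise-limited counting time.

The models have three further limitations.

* Retardation is neglected. Its measure $(\omega/c)|\epsilon_S|^{1/2}a$ is 1.4 at $a=300$ Å, as it is for the sphere of Ref. [4], so the formulas are quantitatively reliable only for smaller tips.
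* A long shank increases $A_\perp$ and lowers the MCD.
* The current is assumed to flow at the center of the facet, for example through an atomic protrusion. An off-center site adds a circular polarization that does not reverse with the magnetization.

We therefore do not claim to have explained the data of Ref. [1], where the tip shape was unknown. Our results show that the 0.1% level is a property of the spherical tip model and not a limit set by the optical constants of Fe and Co. Since the two metals give nearly equal values in Table I, a Kerr explanation of the difference between Refs. [1] and [2] would have to rest on the tips. This can be tested: flattening a tip should make the light weaker and the MCD larger.

## Appendix A

Here we derive Eqs. (10) and (11), setting $a=1$. We use the standard Abel representation of a density on the unit disk [10]. If

$$
\sigma(r)=-\frac1r\frac{d}{dr}\int_r^1\frac{t\,h(t)\,dt}{\sqrt{t^2-r^2}},
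$$

then, for $r<1$,

$$
K\sigma=\int_0^r\frac{h(t)\,dt}{\sqrt{r^2-t^2}},\qquad
\int\sigma\,d^2r=2\pi\int_0^1h\,dt,\qquad
\sigma(0)=h(0)-\int_0^1\frac{h(t)-h(0)}{t^2}\,dt . \tag{A1}
$$

The last relation holds for $h$ even and smooth near $t=0$.

For $r<1$ one has

$$
\int_0^r\frac{t\,\mathrm{artanh}\,t}{\sqrt{r^2-t^2}}\,dt
=\sum_{n\ge1}\frac{r^{2n}}{2n-1}\,\frac{\pi}{2}\,\frac{(2n)!}{4^n(n!)^2}
=\frac\pi2\left(1-\sqrt{1-r^2}\right).
$$

Thus $K\sigma=\sqrt{1-r^2}+\text{const}$ is solved by $h=(2/\pi)(h_0-t\,\mathrm{artanh}\,t)$. Since $\int_0^1t\,\mathrm{artanh}\,t\,dt=1/2$, zero net flux requires $h_0=1/2$. Since $\int_0^1t^{-1}\mathrm{artanh}\,t\,dt=\pi^2/8$, we obtain

$$
\sigma(0)=\frac2\pi\left(\frac12+\frac{\pi^2}{8}\right).
$$

Multiplying by the prefactor $-2\epsilon_1E_x^0/\pi$ of Eq. (9) gives Eq. (10).

For Eq. (11), consider a coplanar ring of unit flux at $r_0>1$. Its potential is canceled on the disk by the classical density [10]

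$$
-\frac{\sqrt{r_0^2-1}}{\pi^2(r_0^2-r^2)\sqrt{1-r^2}},
$$

whose total is $-(2/\pi)\arcsin(1/r_0)$. To make the total $-1$, we add the equipotential density $-\arccos(1/r_0)/(\pi^2\sqrt{1-r^2})$. The sum equals $-\mu(r_0)/2\pi$ at the center.

Superposing rings of flux $-[1-e(r_0)]E_z^0\,2\pi r_0\,dr_0$ and adding $E_z^0$ gives Eq. (11). For the hemisphere, the substitution $y=1/r_0$ reduces the integral to $\int_0^1\mu\,dy=8/(3\pi)$.

## Appendix B

This appendix completes the calculation of Sec. III.

*Convergence.* Suppose that $\det W=0$ at a real $\tau\ne0$. There is then a source-free field periodic in $v$, and integration by parts gives $\oint\mathbf E^*\cdot\mathbf D\,dv=0$. Absorption forces this field to vanish in the sample. Hence $Y=0$, which is a contradiction.

Near $\tau=0$,

$$
\det W\simeq-\tau^2\left[\left(\pi-\alpha+\frac{\alpha}{\epsilon_T}+\frac{\pi}{\epsilon_S}\right)\left(\pi-\alpha+\alpha\epsilon_T+\pi\tilde\epsilon\right)+\pi^2Q^2\right].
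$$

The bracket vanishes only if there is a nonzero field, independent of $u$, with $\oint E_v\,dv=\oint D_u\,dv=0$. The same energy identity excludes this.

For $\tau\to\pm\infty$, $\det W$ grows as $e^{2\pi|\tau|}$. The coefficient is proportional to $(1+\epsilon_T)(\epsilon_T+\epsilon_S\pm i\epsilon_1)(1+\epsilon_S\mp i\epsilon_1)$, which is nonzero.

The integrands of Eqs. (18) and (19) are therefore analytic near the real axis and decay exponentially. The flux then decays exponentially as $u\to\pm\infty$, so the solution has finite energy at the edges of the face. The energy identity also makes it unique.

*The half-cylinder.* Put $s=\sinh(\pi\tau/2)$, $c=\cosh(\pi\tau/2)$ and $t=s/c$. To first order in $Q$,

$$
\det W=-s^2c^2\left[m+2Q(\epsilon_T-\epsilon_T^{-1})\,t+nt^2\right],\qquad
W_{21}=-sc\,(1+\epsilon_T+2\epsilon_S),
$$

where

$$
m=(1+\epsilon_T^{-1}+2\epsilon_S^{-1})(1+\epsilon_T+2\epsilon_S),\qquad n=\frac{(\epsilon_T-1)^2}{\epsilon_T}.
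$$

Their sum factorizes:

$$
m+n=\frac{2(1+\epsilon_T)(1+\epsilon_S)(\epsilon_S+\epsilon_T)}{\epsilon_S\epsilon_T}. \tag{B1}
$$

We change variables using $\tau\,d\tau/c^2=(4/\pi^2)\,\mathrm{artanh}\,t\,dt$, and drop terms odd in $t$. Equations (18) and (19) become

$$
A_\perp=2(1+\epsilon_S^{-1})(1+\epsilon_T+2\epsilon_S)\,I_1,
$$

$$
A_\parallel=-2iQ(\epsilon_T-1)\left[I_1+2(1+\epsilon_S)(\epsilon_T-\epsilon_T^{-1})I_2\right], \tag{B2}
$$

with

$$
I_1=\frac4{\pi^2}\int_{-1}^1\frac{\mathrm{artanh}\,t\,dt}{t\,(m+nt^2)},\qquad
I_2=\frac4{\pi^2}\int_{-1}^1\frac{t\,\mathrm{artanh}\,t\,dt}{(m+nt^2)^2}.
$$

Define $\tan^2\vartheta=n/m$. By Eq. (B1), this is the angle in Eq. (21). We integrate $I_2$ by parts, using the primitive $-(1-t^2)/[2(m+n)(m+nt^2)]$ of $t/(m+nt^2)^2$. We then use $\partial I_1/\partial n=-I_2$ and $I_1|_{n=0}=1/m$. The results are

$$
I_2=\frac{4\vartheta\cot\vartheta}{\pi^2m(m+n)},\qquad I_1=\frac{1-4\vartheta^2/\pi^2}{m}.
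$$

Inserting these into Eq. (B2), with $iQ=\epsilon_1/\epsilon_S$, gives Eqs. (20) and (21).

*Large dielectric functions and a lens-shaped gap.* The lens inserts a factor $T(1,\delta)$ on the right of $T(\epsilon_T,\alpha)$ in Eq. (16), and leaves $b$ unchanged. At leading order, the first column of $W$ is also unchanged. The element $W_{12}$ gains $-\tau\delta\,\epsilon_Ts_Vs_T$, and $W_{22}$ gains $\tau\delta\,\epsilon_Tc_Vs_T$. Keeping the leading terms,

$$
\det W\simeq-\epsilon_Ts_Vs_T\,(N+QS),\qquad W_{21}\simeq-(\epsilon_SS+\epsilon_Tc_Vs_T).
$$

Equation (19) becomes $A_\parallel=2i\epsilon_S\int\tau\,d\tau/(N+QS)$. The function $N$ is even in $\tau$, so expansion in $Q$ gives the first formula of Eq. (22). The second follows from Eq. (18) and the identity $S/(s_Vs_T)=\coth\alpha\tau+\coth(\pi-\alpha)\tau$.

For $\delta=0$ and $\alpha\to\pi$, we have $N\to(1+\lambda)C$. Then $A_\parallel\to-2\epsilon_1/[\pi(1+\lambda)^2]$ and $A_\perp\simeq2/(\pi-\alpha)$, which gives Eq. (23).
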